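\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\AF}{\mathcal{AF}}
\newcommand{\OF}{\mathcal{OF}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Finite Rigid Sets in Free Factor Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_n$ be a free group of rank $n\geq 3$. We show that the complex of conjugacy classes of free factors of $F_n$ has a finite subcomplex whose locally injective simplicial maps into the complex are all induced by elements of $\Out(F_n)$. We prove the same for the complex of free factors and $\Aut(F_n)$, and we show that both complexes are increasing unions of such subcomplexes. In particular, every locally injective simplicial self-map of either complex comes from an automorphism of $F_n$. This strengthens the rigidity theorems of Bestvina--Bridson \cite{BB}.
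\end{abstract}

\section{Introduction}

Let $F_n$ be the free group of rank $n$. The \emph{free factor complex} $\AF_n$, introduced by Hatcher--Vogtmann \cite{HV}, has a vertex for each nontrivial proper free factor of $F_n$ and a simplex for each chain of such factors. Using conjugacy classes of free factors instead gives the complex $\OF_n$. It is hyperbolic by work of Bestvina--Feighn \cite{BF}, and it serves as a curve complex for $\Out(F_n)$. In \cite{BB}, Bestvina--Bridson prove that for $n\geq 3$ the simplicial automorphism groups of $\AF_n$ and $\OF_n$ are $\Aut(F_n)$ and $\Out(F_n)$, respectively.

For the curve complex, the corresponding theorem of Ivanov \cite{Iv} has two stronger forms. Shackleton \cite{Sha} replaces automorphisms by locally injective maps, and Aramayona--Leininger \cite{AL1,AL2} show that these maps need only be defined on a suitable finite subcomplex. Shinkle \cite{Sh1} proves such a finite rigidity theorem for the arc complex. Bering--Leininger \cite{BL} record that Disarlo asked about finite rigidity for the complexes associated to $\Out(F_n)$, and they settle the case of the sphere complex. To our knowledge, neither of the stronger forms was known for either free factor complex. Here we prove both.

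Throughout, $(\K_n,\Gamma_n)$ stands for either $(\AF_n,\Aut(F_n))$ or $(\OF_n,\Out(F_n))$. We call a simplicial map \emph{locally injective} when no two vertices in the closed star of a vertex have the same image.

\begin{theorem}\label{main}
Let $n\geq 3$. There is a finite subcomplex $\X$ of $\K_n$ with the following property. If $m\leq n$ and
\[\lambda:\X\rightarrow \K_m\]
is a locally injective simplicial map, then $m=n$ and $\lambda$ is induced by a unique element of $\Gamma_n$.
\end{theorem}

A subcomplex for which this conclusion holds will be called \emph{rigid}. The map $\lambda$ is not assumed to preserve rank, the direction of inclusions, or non-adjacency. Our first corollary contains Theorems 1.1 and 1.2 of \cite{BB}, which are not used in its proof.

\begin{corollary}\label{cohopf}
Let $n\geq 3$. Every locally injective simplicial map $\K_n\rightarrow\K_n$ is induced by a unique element of $\Gamma_n$. In particular, $\K_n$ is not isomorphic to a proper subcomplex of itself.
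\end{corollary}

The second says that every $\Gamma_n$-orbit can be recognized from a finite configuration.

\begin{corollary}\label{definable}
Let $n\geq 3$. The $\Gamma_n$-orbit of any finite tuple of vertices is defined in the $1$-skeleton of $\K_n$ by an existential first-order formula without parameters.
\end{corollary}

Lastly, rigid sets can be taken as large as we please.

\begin{theorem}\label{exhaustion}
For $n\geq 3$, the complex $\K_n$ is the union of a sequence $\X_0\subseteq\X_1\subseteq\cdots$ of finite rigid subcomplexes.
\end{theorem}

\begin{remark}
For $n=2$ both complexes are discrete, and Theorem \ref{main} fails. For $m\geq n+2$ there are embeddings $\K_n\to\K_m$ which do not preserve rank. To obtain one, use the inclusion $F_n\leq F_m$ on vertices of rank at most $n-2$, and send the vertices of rank $n-1$ to distinct vertices of rank $n+1$ containing $F_n$.
\end{remark}

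Our plan is the one Shinkle follows in \cite{Sh1}: detect an elementary move with finitely many vertices, build a candidate automorphism, and spread the agreement along sequences of moves. Her moves are flips of triangulations, and they are visible because a codimension one simplex of the arc complex lies in at most two maximal simplices. In $\K_n$ it lies in infinitely many. We use instead the flips of the Farey graphs of the rank two factors. The edges of these graphs are not edges of $\K_n$, so they must first be detected. Three further ideas come from earlier work. Bestvina--Bridson recognize antipodal factors using subfactor projections, and they propagate from an apartment together with certain words of length two. (Their criteria for rank and antipodality involve all the vertices of an infinite link, so they do not apply to our maps.) Enlarging a rigid set by translating it by group generators is an idea of \cite{AL2}.

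Other complexes with automorphism group $\Out(F_n)$ include the spine of Outer space (Bridson--Vogtmann \cite{BV}), the free splitting graph (Aramayona--Souto \cite{AS}), and the cyclic splitting graphs (Horbez--Wade \cite{HW}). Rigid sets have also been studied in flip graphs (Shinkle \cite{Sh2}) and in sphere complexes of infinite graphs (Hill--Kopreski--Rechkin--Shaji--Udall \cite{HKRSU}).

\section{The Free Factor Complex}

Fix $n\geq 3$, and let $F=F_n$ have basis $a_1,\ldots,a_n$, whose elements we call \emph{letters}. A \emph{factor} is a nontrivial free factor of $F$, possibly $F$ itself. A \emph{primitive pair} is a pair of elements which extends to a basis. We write $\sim$ for conjugacy, $[A]$ for the conjugacy class of a subgroup, and $\bar w$ for the image of $w$ in $H_1(F)$. For primitive $w$, the \emph{primitive class} $[w]$ is $[\gen{w}]$, so $[w]=[w^{-1}]$. Vertices of $\K_n$ of rank one and two are \emph{points} and \emph{lines}.

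A \emph{chamber} is a maximal simplex; it has one vertex of each rank $1,\ldots,n-1$. A \emph{gallery} is a sequence of chambers in which consecutive terms differ in one vertex. The proper factors generated by sets of letters span the \emph{standard apartment}, a barycentrically subdivided boundary of a simplex. Put $a=a_1$ and $b=a_2$, and let $\rho$ be the automorphism which sends $a$ to $ab$ and fixes the other letters. By Nielsen's theorem, $\rho$ and the signed permutations of the letters generate $\Aut(F)$. They do so as a monoid, since inverting $b$ conjugates $\rho$ to $\rho^{-1}$. The automorphism $\rho$ fixes the chamber
\[\Delta:\quad \gen{a_2}<\gen{a_1,a_2}<\cdots<\gen{a_1,\ldots,a_{n-1}}\]
of the standard apartment. As $\Aut(F)$ is transitive on chambers, any two chambers are joined by a gallery.

We use the following classical facts; see \cite{LS} for the first two and \cite{CMZ} for the third.
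\begin{itemize}
\item (Kurosh) If $B$ is a factor and $A\leq F$ is finitely generated, then $A=A_0*A_1*\cdots*A_k$, where $A_1,\ldots,A_k$ represent the $A$-conjugacy classes of nontrivial subgroups $A\cap gBg^{-1}$. In particular, $A\cap B$ is a free factor of $A$, and nested factors of equal rank coincide. Factors are malnormal.
\item (Nielsen) The map $\Out(F_2)\to \mathrm{GL}_2(\mathbb Z)$ is an isomorphism, and primitive elements of $F_2$ with the same image in homology are conjugate.
\item If a primitive element of $F_2=\gen{x,y}$ is conjugate to $x^{k_1}y^{l_1}\cdots x^{k_s}y^{l_s}$, with all exponents nonzero, then up to inverting and interchanging the generators, all $l_i$ equal $1$ and all $k_i$ lie in $\{e,e+1\}$ for some $e\geq1$. The same then holds for nontrivial powers of primitive elements.
\end{itemize}

\begin{lemma}\label{kurosh}
\begin{enumerate}[(a)]
\item Two distinct vertices $A,B$ of $\K_n$ of rank $r\geq 2$ have at most two common neighbors of rank $r-1$. If they have two, then $\K_n=\OF_n$, $r=2$, and these neighbors are $[x]$ and $[y]$ for a basis $x,y$ of $A$.
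\item Let $A$ and $B$ be factors, and let $w_1,\ldots,w_r$ be a basis of $A$. If the elements $w_i$ and the products $w_1w_i$ $(i\geq 2)$ are each conjugate into $B$, then so is $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $\AF_n$, a common neighbor of rank $r-1$ equals $A\cap B$. In $\OF_n$, it is represented by a subgroup of some $A\cap gBg^{-1}$. This intersection is a proper free factor of $A$, so the subgroup is all of it. Thus distinct common neighbors are distinct terms of the Kurosh decomposition of $A$, and we count ranks.

(b) Each of $\bar w_1$, $\bar w_i$, $\bar w_1+\bar w_i$ lies in one of the summands $H_1(A_j)$, $j\geq1$, given by the Kurosh decomposition. They must lie in the same one. Hence some $A_j$ has rank $r$ and equals $A$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $A*\gen{t}$ be a factor, let $g\in A$, and let $y\in F$ be conjugate to a nontrivial element of $A$. If $ty\sim (tg)^{\pm1}$, then $y=t^kgt^{-k}$ for some $k$.
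\end{lemma}

\begin{proof}
Use a basis of $F$ containing $t$ and a basis of $A$. The reduced word for $y$ is $hy_0h^{-1}$ with $y_0\in A$ cyclically reduced. After conjugating $y$ by a power of $t$, we may assume that $h$ does not begin with $t^{\pm1}$. Then $ty$ is cyclically reduced and has exponent sum one in $t$, so it is a cyclic permutation of $tg$. Since $tg$ contains $t$ only once, $y=g$.
\end{proof}

Let $G$ be free of rank $r\geq3$ and let $A$ be a free factor of $G$ of rank $r-1$. A primitive class of $G$ is \emph{antipodal} to $A$ if it has the form $[t]$ with $G=A*\gen t$. Given one such $t$, the others are the elements of $At^{\pm1}A$ (see \cite[Lemma 2.2]{BB}). So each antipodal class is $[tg]$ for a unique $g\in A$. The next statement is the corank one case of the subfactor projection theorem of Bestvina--Feighn and Taylor. If $A$ has rank two, distances in $\OF(A)$ are measured in the Farey graph.

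\begin{theorem}[\cite{BF2,Tay}; see {\cite[Section 2.6]{BB}}]\label{projection}
There are a constant $\delta$ and a map $\pi_A$, from the vertices of $\OF(G)$ other than $[A]$ and the classes antipodal to $A$, to the vertices of $\OF(A)$, with the following properties. It fixes each vertex of $\OF(A)$, and it sends adjacent vertices to vertices at distance at most $\delta$.
\end{theorem}

We now describe our elementary move. The \emph{diamond} of a primitive pair $(x,y)$ is the ordered quadruple
\[([x],[y],[xy],[xy^{-1}]).\]
It is unchanged if the pair is conjugated or if both entries are inverted. Inverting only $y$ exchanges its last two terms. A \emph{flip} adjoins $[xy]$ to a set of primitive classes containing $[x]$, $[y]$ and $[xy^{-1}]$.

\begin{lemma}\label{diamond}
\begin{enumerate}[(a)]
\item If the terms of a diamond are conjugate into a factor $G$, then it is the diamond of a primitive pair in $G$.
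\item A diamond is determined by its first two terms together with either of the other two.
\item Let $p_1,p_2,p_3,p_4$ be primitive elements of a rank two factor $L$ with $[p_3]\neq[p_4]$. If $\{\bar p_i,\bar p_j\}$ is a basis of $H_1(L)$ whenever $i<j$ and $(i,j)\neq(3,4)$, then $([p_1],[p_2],[p_3],[p_4])$ is a diamond.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a case of Lemma \ref{kurosh}(b). By the same lemma, the three terms in (b) determine $[\gen{x,y}]$. They also determine the homology class of the fourth term up to sign, so Nielsen's theorem applies. In (c), the classes $\pm\bar p_3$ and $\pm\bar p_4$ are $\pm(\bar p_1+\bar p_2)$ and $\pm(\bar p_1-\bar p_2)$ in some order, and we lift the appropriate one of $(\bar p_1,\pm\bar p_2)$ to a basis of $L$.
\end{proof}

A \emph{short word} is a nontrivial reduced word in which each letter occurs at most once, with exponent $\pm1$. Short words are \emph{disjoint} if they share no letter. Any family of pairwise disjoint short words extends to a basis. The following takes the place of the connectivity of triangulations under flips.

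\begin{prop}\label{flips}
Let $2\leq r\leq n$ and $G_r=\gen{a_1,\ldots,a_r}$. Every primitive class of $G_r$ is obtained from the classes of short words in $G_r$ by finitely many flips.
\end{prop}

\begin{proof}
Let $w$ be short. If $w$ omits $a$ or $b$, then $\rho(w)$ is short. Otherwise $[w]=[vaub^{\pm1}]$, where $u$ and $v$ are disjoint words in the remaining letters, each short or empty. Therefore $[\rho(w)]$ is the class of a short word or of one of the products $pq$ in the table below. In the table $u$ is nonempty, $v$ is nonempty in the second row, and $c=a_3$. The last two columns are needed only in Proposition \ref{propagate}.
\[
\begin{array}{l|l|l||l|l}
pq & (p,q) & pq^{-1} & (p',q') & E\\ \hline
ab^2 & (ab,\,b) & a & (abc,\,c^{-1}b) & \gen{a,b,c}\\
vab^2 & (vab,\,b) & va & (v,\,ab^2) & \gen{v,a,b}\\
vabub & (vab,\,ub) & vau^{-1} & (bvab,\,u) & \gen{va,b,u}\\
vabub^{-1} & (vab,\,ub^{-1}) & vab^2u^{-1} & (va,\,bub^{-1}) & \gen{va,b,u}
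\end{array}
\]
In each row $(p,q)$ is a primitive pair, and each of $[p]$, $[q]$, $[pq^{-1}]$ is the class of a short word or of a product from an earlier row. Hence the set of classes obtainable by flips in $G_r$ contains every $[\rho(w)]$, and so is carried into itself by $\rho$. It is also invariant under signed permutations of $a_1,\ldots,a_r$, and therefore under $\Aut(G_r)$.
\end{proof}

\section{Points and Lines}

This section shows that ranks and diamonds can be detected with finitely many vertices. In $\OF_n$ this will follow quickly from Lemma \ref{kurosh}(a). In $\AF_n$ two points lie on at most one line, and they need not generate it, so a larger configuration is required. We take the one which defines a perspectivity in projective geometry. Through Proposition \ref{two pivots}, all points and lines are in $\AF_n$, and $a,b,c$ need not be letters.

Let $\Omega=\{\gen{\beta_1},\ldots,\gen{\beta_8}\}$ be a set of eight points on a line $B$. A point $\gen a\notin\Omega$ on $B$ is a \emph{pivot} for $\Omega$ if there exist
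\begin{itemize}
\item a line $C\neq B$ through $\gen a$;
\item eight distinct points $\gen{\gamma_1},\ldots,\gen{\gamma_8}$ on $C$, all different from $\gen a$;
\item a point $\gen z$ and lines $M_1,\ldots,M_8$ such that $M_i$ contains $\beta_i$, $\gamma_i$ and $z$.
\end{itemize}
Since distinct lines share at most one point, we have $M_i\cap B=\gen{\beta_i}$ and $M_i\cap C=\gen{\gamma_i}$. It follows that $M_i\cap M_j=\gen z$ for $i\neq j$, and that $\gen z$ lies on neither $B$ nor $C$.

Write $B=\gen{a,b}$, $C=\gen{a,c}$ and $H=\gen{B,C}$. As $B$ is a proper free factor of $H$, the group $H$ is free on $a,b,c$. Thus $H=B*_{\gen a}C$. Note that $H$ need not be a factor, and that $z$ is not assumed to lie in $H$. We deal with this by linear algebra over a division ring, in the spirit of the work on inert subgroups in \cite{AJ,J}.

\begin{lemma}\label{rational}
The group $\gen z\cap H$ is nontrivial.
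\end{lemma}

\begin{proof}
Fix a bi-invariant order on $F$ with $z>1$. The formal $\Q$-linear combinations of elements of $F$ with well-ordered support form the Malcev--Neumann division ring $D$ \cite{Neu}. Those supported in $H$ form a division subring $D_H$. We regard $D^n$ as a left vector space with basis $e_1,\ldots,e_n$.

Let $d:F\to(\Q F)^n\subseteq D^n$ be the vector of Fox derivatives \cite{Fox}, so that $d(a_i)=e_i$ and $d(gh)=d(g)+g\,d(h)$. For any basis $x_1,\ldots,x_n$ of $F$ we have $d(g)=\sum_j(\partial g/\partial x_j)\,d(x_j)$. Hence the $d(x_j)$ form a basis of $D^n$. Moreover, $\partial g/\partial x_j=0$ exactly when the reduced word for $g$ omits $x_j$. So for a factor $A$, the span $V(A)$ of $d(A)$ has dimension equal to the rank of $A$, and $d(g)\in V(A)$ only if $g\in A$. In particular, $d(\beta_i)$ and $d(\gamma_i)$ are independent, and $V(M_1)\cap V(M_2)=D\,d(z)$.

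Let $W$ be the $D_H$-span of $d(a),d(b),d(c)$. It contains $d(H)$. The $D_H$-spans of $\{d(\beta_1),d(\gamma_1)\}$ and $\{d(\beta_2),d(\gamma_2)\}$ are two-dimensional subspaces of $W$, so they share a nonzero vector $\xi$. This vector has the form $\xi=\kappa\,d(z)$ with $\kappa\in D$.

Define a $D$-linear map $\theta:D^n\to D$ by $\theta(e_i)=a_i-1$. Then $\theta(d(g))=g-1$, and so $\theta(W)\subseteq D_H$. Thus $\theta(\xi)=\kappa(z-1)$ is a nonzero element of $D_H$, and $W$ contains
\[\eta=-\theta(\xi)^{-1}\xi=(1-z)^{-1}d(z)=(1+z+z^2+\cdots)\,d(z).\]
Now $\theta(\eta)=-1$, while $\theta$ sends $(\Q F)^n$ into the augmentation ideal. So some coordinate of $\eta$ has infinite support. By the displayed formula, this support lies in finitely many cosets $\gen z g$. Since $\eta\in W$, it also lies in finitely many cosets $Hg$. Two distinct elements $s_1,s_2$ of the support therefore share a coset of each kind, and $s_1s_2^{-1}\in\gen z\cap H$.
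\end{proof}

\begin{lemma}\label{seven}
Let $w\in B\setminus\gen a$. If $wa^k$ is a power of a primitive element of $B$ for seven values of $k$, then $a,w$ is a basis of $B$.
\end{lemma}

\begin{proof}
Write $w=a^iva^j$, where $v$ is reduced and begins and ends with $b^{\pm1}$. Then $va^l$ is a power of a primitive element for at least four values of $l$ with $|l|\geq2$. By the description of primitive words, every $b$-syllable of $v$ has exponent $\pm1$, and the exponent of any $a$-syllable of $v$ is within one of all four values. So $v$ has no $a$-syllable, and $v=b^{\pm1}$.
\end{proof}

\begin{lemma}\label{one pivot}
If $\gen a$ is a pivot for $\Omega$, then one of the following holds.
\begin{enumerate}[(i)]
\item There is a basis $a,w$ of $B$ such that each point of $\Omega$ is $\gen{waw^{-1}}$ or has the form $\gen{wa^k}$.
\item Seven of the points of $\Omega$ are conjugate to one another by powers of $a$.
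\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_i=M_i\cap H$. This is a noncyclic free factor of $H$ which does not contain $a$, so it has rank two. For $i\neq j$ the intersection $K_i\cap K_j$ is the group $Z=\gen z\cap H$, which is nontrivial by Lemma \ref{rational}. Syllables and normal forms will refer to the splitting $H=B*_{\gen a}C$.

\smallskip
\emph{Claim. If the normal form of some $1\neq h\in K_i$ begins with a syllable $w\in B\setminus\gen a$, then $\gen{\beta_i}$ either meets $w\gen a$ or equals $\gen{waw^{-1}}$.}

Let $T$ be the Bass--Serre tree of the splitting, with base edge $e$ joining the vertices $v_B$ and $v_C$. Collapse all edges outside the orbit $K_ie$. This gives a one-edge splitting of $K_i$ with trivial edge group, in which the endpoints of $e$ are fixed by $\beta_i$ and $\gamma_i$. Since $K_i$ has rank two, the vertex groups are cyclic. So the collapsed subtree $Y$ containing $v_B$ has stabilizer $\gen{\beta_i}$ in $K_i$.

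The geodesic edge path from $e$ to $he$ passes through $v_B$, and its second edge is $we$. Let $e'$ be the first edge after $e$ on this path which lies in $K_ie$, and let $v\in Y$ be its initial vertex. The stabilizer of $v$ in $K_i$ is conjugate to $\gen{\beta_i}$ or $\gen{\gamma_i}$, so it is a maximal cyclic subgroup. It preserves $Y$, so it equals $\gen{\beta_i}$. If $v=v_B$, then $we=e'=ge$ for some $g\in K_i\cap B=\gen{\beta_i}$, and $g\in w\gen a$. Otherwise $\beta_i$ fixes the segment from $v_B$ to $v$, which contains $we$. Then $\gen{\beta_i}=\gen{waw^{-1}}$. This proves the claim.

\smallskip
Suppose first that some nontrivial element of $Z$ begins with a syllable $w\in B$. By the claim, at least seven of the groups $\gen{\beta_i}$ meet $w\gen a$, and they do so in distinct elements. By Lemma \ref{seven}, $a,w$ is a basis of $B$. Each $wa^k$ is then primitive, so it generates any point containing it. This gives (i).

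In the remaining case, every nontrivial element of $Z$ begins, and hence also ends, with a syllable in $C$. Fix such an element $h$. Since $h\notin C$, it has a normal form $h=c_0b_0c_1\cdots$ with at least three syllables. Apply the previous paragraph with the roles of $B$ and $C$ exchanged. We find that $a,c_0$ is a basis of $C$ and that, for seven indices $i$, we may take $\gamma_i=c_0a^{k_i}$. We consider only these indices from now on.

We have $H=B*\gen{\gamma_i}$, so $\gen{\beta_i,\gamma_i}$ is a free factor of $H$ and equals $K_i$. The reduced expression for $h$ in $\beta_i$ and $\gamma_i$ is another normal form, say $h=\gamma_i^{r_i}\beta_i^{s_i}\gamma_i^{m_i}\cdots$. Comparing first syllables gives $\gamma_i^{r_i}\in c_0\gen a$, so $r_i=1$. Comparing the next two gives integers $l_i$ with
\[a^{k_i}\beta_i^{s_i}=b_0a^{l_i}\qquad\text{and}\qquad a^{l_i}(c_0a^{k_i})^{m_i}\in c_1\gen a.\]
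Write $c_1$ as a reduced word in $a,c_0$, and let $a^j$ be its maximal initial power of $a$. Each $m_i$ equals the exponent sum $m$ of $c_0$ in $c_1$, and $m\neq0$.

If $m>0$, then $l_i=j$ for all $i$. The element $c_0b_0a^j=\gamma_i\beta_i^{s_i}$ then lies in seven of the $K_i$, hence in $Z$. It ends with a syllable in $B$, which is a contradiction. So $m<0$ and $l_i=j+k_i$. Then $a^{k_i}\beta_i^{s_i}a^{-k_i}=b_0a^j$ for all seven indices, so the points $a^{k_i}\gen{\beta_i}a^{-k_i}$ coincide. This gives (ii).
\end{proof}

A second pivot removes the ambiguity.

\begin{prop}\label{two pivots}
Suppose $\gen a$ and $\gen{a'}$ are distinct pivots for $\Omega$. Then there is a basis $a,w$ of $B$ such that $\gen{a'}=\gen{waw^{-1}}$ and every point of $\Omega$ has the form $\gen{wa^k}$. There is no third pivot.
\end{prop}

\begin{proof}
In case (i) of Lemma \ref{one pivot}, the points of $\Omega$ are pairwise non-conjugate. So the same case holds for both pivots. Suppose it is (ii). Then there are distinct $P_0,P_1,P_2\in\Omega$ with
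\[P_j=a^{k_j}P_0a^{-k_j}=(a')^{l_j}P_0(a')^{-l_j}\qquad(j=1,2).\]
The exponents are nonzero and $k_1\neq k_2$. Both elements $a^{-k_j}(a')^{l_j}$ normalize $P_0$, so they lie in $P_0$ and commute. This is impossible, because $a$ and $a'$ freely generate a group of rank two.

Thus (i) holds for both pivots, with bases $a,w$ and $a',w'$. At least six points of $\Omega$ have a generator in $w\gen a$ and a generator in $w'\gen{a'}$. These cosets share at most one element, so for at least five points the two generators are inverse to each other. Hence $w'\gen{a'}$ shares at least five elements with $(w\gen a)^{-1}=w^{-1}\gen{waw^{-1}}$, and $\gen{a'}=\gen{waw^{-1}}$. This point is not in $\Omega$, since it is a pivot. The argument applies with the same $w$ to every pivot other than $\gen a$, which proves the last assertion.
\end{proof}

We now return to both complexes. From here on, $\lambda:\mathcal Y\to\K_n$ denotes a locally injective simplicial map on a subcomplex $\mathcal Y$ of $\K_n$. Say that a statement about $\lambda$ is \emph{forced} if there is a finite subcomplex $\mathcal B$ such that the statement holds for every $\mathcal Y\supseteq\mathcal B$ and every such $\lambda$. The subcomplex $\mathcal B$ may depend on the objects named in the statement, but not on $\lambda$. A conjunction of finitely many forced statements is forced.

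\begin{lemma}\label{rank}
For each vertex of $\K_n$, it is forced that $\lambda$ preserves its rank.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the union of the chambers of a finite gallery which contains the given vertex and all vertices and edges of the configurations below. On each chamber $\lambda$ induces a permutation of $\{1,\ldots,n-1\}$, and consecutive chambers give the same one. Call it $\sigma$.

If $j\geq i+2$, there are three vertices of rank $i$ each adjacent to three vertices of rank $j$: choose them below and above a vertex of rank $i+1$. By local injectivity and Lemma \ref{kurosh}(a), $|\sigma(i)-\sigma(j)|\geq2$. So $\sigma$ permutes the non-consecutive pairs, and hence also the consecutive pairs. It is therefore the identity or the reversal $i\mapsto n-i$. Suppose it is the reversal, and write $F=\gen{x,y,t}*E$ with $E$ of rank $n-3$.

In $\OF_n$, the points $[x]$ and $[y]$ lie on the lines $[\gen{x,t^kyt^{-k}}]$ for $k=0,1,2$. These lines are distinct, as their core graphs are. The images are two vertices of rank $n-1$ with three common neighbors of rank $n-2$, contrary to Lemma \ref{kurosh}(a).

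In $\AF_n$, put $u_k=xy^k$, and for a proper factor $A$ of $\gen{x,y,t}$ put $A^*=\lambda(A*E)$. Then $A^*$ is a line if $A$ has rank one, and a point if $A$ has rank two. The eight points $\gen{t,u_i}^*$, $1\leq i\leq 8$, lie on the line $\gen t^*$. For each $j\in\{9,10,11\}$, the point $\gen{t,u_j}^*$ is a pivot for them, with
\[C=\gen{tu_j}^*,\qquad\gen{\gamma_i}=\gen{tu_j,u_i}^*,\qquad M_i=\gen{u_i}^*,\qquad\gen z=\gen{x,y}^*.\]
Local injectivity supplies the required distinctness, and also shows that these three pivots are distinct. This contradicts Proposition \ref{two pivots}.
\end{proof}

To treat the two complexes together, we define a partial map $\mu$ on primitive classes. For $\OF_n$, let $\mu$ be the restriction of $\lambda$ to points. For $\AF_n$, fix one representative point of each primitive class, and let $\mu$ send the class to the conjugacy class of the image of this representative.

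\begin{prop}\label{detect}
For each primitive pair $(x,y)$ and each primitive element $w$, the following are forced.
\begin{enumerate}[(a)]
\item In $\AF_n$, the points $\lambda\gen x$ and $\lambda\gen y$ generate the line $\lambda\gen{x,y}$.
\item In $\AF_n$, the conjugacy class of $\lambda\gen w$ is $\mu[w]$.
\item In both complexes, $\mu$ sends the diamond of $(x,y)$ to a diamond.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{rank} we may assume that $\lambda$ preserves the ranks of all the vertices used. Choose $t$ so that $x,y,t$ is part of a basis.

First consider $\OF_n$. The points $[x],[y]$ lie on the two lines $L=[\gen{x,y}]$ and $[\gen{x,tyt^{-1}}]$. By local injectivity and Lemma \ref{kurosh}(a), their images are represented by a basis of $\lambda(L)$. Apply this also to the bases $(x,xy^{\pm1})$ and $(y,xy^{\pm1})$ of $\gen{x,y}$. Since $\lambda[xy]\neq\lambda[xy^{-1}]$, Lemma \ref{diamond}(c) gives (c).

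Now consider $\AF_n$, and let $\Omega=\{\gen{xy^k}:-1\leq k\leq 6\}$. The point $\gen y$ is a pivot for $\Omega$, with $C=\gen{t,y}$, $\gamma_k=ty^k$, $M_k=\gen{xy^k,ty^k}$ and $z=xt^{-1}$. Since $(xy^k)^{-1}=x^{-1}(xyx^{-1})^{-k}$, the point $\gen{xyx^{-1}}$ is a pivot too. All the distinctness conditions in these configurations concern vertices with a common neighbor. So it is forced that the two pivots map to distinct pivots for $\lambda(\Omega)$. Proposition \ref{two pivots} then gives a basis $x',y'$ of $\lambda\gen{x,y}$ and distinct integers $m_k$ such that
\[\lambda\gen y=\gen{y'},\qquad\lambda\gen{xyx^{-1}}=\gen{x'y'(x')^{-1}},\qquad\lambda\gen{xy^k}=\gen{x'(y')^{m_k}}.\]
Taking $k=0$ proves (a).

We also see that $\gen y$ and $\gen{xyx^{-1}}$ have conjugate images. Any two conjugate points $\gen w$ and $\gen{gwg^{-1}}$ are joined by finitely many steps of this form: write $g$ in a basis containing $w$, and conjugate $w$ by the successive prefixes of $g$. This proves (b). Finally, $m_1\neq m_{-1}$ shows that $\mu[xy]\neq\mu[xy^{-1}]$. So (c) follows from (a), (b) and Lemma \ref{diamond}(c), as before.
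\end{proof}

\section{The General Case}

We now pass from lines to factors of every rank. First we show, by induction along $G_2<G_3<\cdots<G_n=F$, that $\mu$ is forced to agree with an automorphism on any given finite set. This yields an automorphism which agrees with $\lambda$ on a fixed finite set $\Zc$. It says nothing yet about the auxiliary vertices used along the way. To control those, we show that every finite set lies in a finite set all of whose vertices are determined by $\Zc$.

We begin with a finite test for antipodality (cf.\ the Antipode Lemma of \cite[Section 4]{BB}). The two test classes do not depend on the class being tested.

\begin{lemma}\label{antipode}
Let $G$ be free of rank $r\geq3$, and let $A$ be a free factor of rank $r-1$. There are primitive elements $p,q$ of $A$ with the following property. If $u$ forms a primitive pair in $G$ with a conjugate of $p$, and also with a conjugate of $q$, then $[u]$ is antipodal to $A$.
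\end{lemma}

\begin{proof}
The Farey graph has infinite diameter, as does $\OF(A)$ in higher rank \cite{BF}. Choose $[p]$ and $[q]$ at distance greater than $4\delta+2$ in $\OF(A)$. The hypothesis gives a path $[p],L,[u],L',[q]$ in $\OF(G)$, where $L$ and $L'$ are lines. By Theorem \ref{projection}, $\pi_A$ is undefined at some vertex of this path. If $[u]$ is not antipodal to $A$, then $L$ or $L'$ equals $[A]$. In that case $r=3$ and $u$ is conjugate into $A$, so $\bar u$ forms a basis of $H_1(A)$ with each of $\bar p$ and $\bar q$. Then $[p]$ and $[q]$ have Farey distance at most two, a contradiction.
\end{proof}

\begin{lemma}\label{conjugators}
Let $s\geq2$, and let $U$ be a set of short words in $G_s$ containing $a_1,\ldots,a_s$. Let $f:U\to G_s$ be a map such that $(f(u),f(v))$ is simultaneously conjugate to $(u,v)$ for each primitive pair $(u,v)$ in $U$. After composition with an inner automorphism of $G_s$, the map $f$ fixes $a_1$ and $a_2$, and the following hold.
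\begin{enumerate}[(a)]
\item If $s\geq3$, then $f$ fixes every element of $U$.
\item If $s=2$ and $a_1a_2\in U$, then $f(a_1a_2)$ is $a_1a_2$ or $a_2a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugating elements lie in $G_s$ by malnormality, so we can arrange that $f$ fixes $a_1$ and $a_2$. Suppose $f$ fixes distinct letters $x,y$, and that $(x,v)$ and $(y,v)$ are primitive pairs in $U$. Then $f(v)=x^ivx^{-i}=y^jvy^{-j}$ for some $i$ and $j$, so $x^{-i}y^j\in\gen v$. If $v$ involves a third letter, then $i=j=0$. Applying this first to the remaining letters and then to all of $U$ proves (a). If $v=xy$, then $(i,j)$ is $(0,0)$ or $(-1,1)$, which proves (b).
\end{proof}

\begin{prop}\label{classes}
Let $2\leq r\leq n$, and let $P$ be a finite set of primitive classes of $G_r$. It is forced that $\mu$ agrees on $P$ with an automorphism of $F$.
\end{prop}

\begin{proof}
For a given $r$, it suffices to treat the set of classes of short words in $G_r$. Indeed, any other $P$ is reached from this set by finitely many flips (Proposition \ref{flips}). It is forced that the diamonds involved map to diamonds (Proposition \ref{detect}), and agreement with an automorphism persists under each flip by Lemma \ref{diamond}(b).

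We use induction on $r$. For $r=2$, the classes of short words form the diamond of $(a_1,a_2)$. Its image is forced to be a diamond, and $\Aut(F)$ is transitive on primitive pairs.

Let $r\geq3$, and put $A=G_{r-1}$, $t=a_r$ and $G=G_r=A*\gen t$. Take $p,q$ from Lemma \ref{antipode}. Let $U$ be the set of short words in $A$, and let $W$ be the set of elements of $A$ of length at most $3n$. Consider the diamonds of the pairs
\[(tw,p),\quad(tw,q)\quad(w\in W),\qquad (tu,u^{-1}v)\quad(u,v\in U\cup\{1\},\ u^{-1}v\text{ primitive}).\]
Let $P_A$ consist of $[p]$, $[q]$ and the classes of all primitive elements of $A$ of length at most $2n$. By induction, Lemma \ref{rank} and Proposition \ref{detect}, the following are forced:
\begin{itemize}
\item $\mu$ agrees with an automorphism on $P_A$;
\item $\mu$ sends the listed diamonds to diamonds;
\item $\lambda(G)$ has rank $r$, and the images of all these classes are conjugate into it. (If $r=n$, we read $\lambda(G)$ as $F$.)
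\end{itemize}
Nothing else about $\lambda$ will be used, and these properties survive composition with automorphisms of $F$. So we may assume that $\mu$ fixes $P_A$ pointwise. By Lemma \ref{kurosh}(b), a conjugate of $\lambda(G)$ then contains $A$. After composing with an automorphism which is the identity on $A$, we may assume that this conjugate is $G$.

By Lemmas \ref{diamond}(a) and \ref{antipode}, each $\mu[tw]$ with $w\in W$ is antipodal to $A$ in $G$. There is therefore a unique map $f:W\to A$ with
\[\mu[tw]=[tf(w)].\]
Let $u,v\in U\cup\{1\}$ with $u^{-1}v$ primitive. The diamond of $(tu,u^{-1}v)$ maps to
\[\big([tf(u)],\ [u^{-1}v],\ [tf(v)],\ [tf(uv^{-1}u)]\big).\]
This is the diamond of a pair $(tf(u),y)$ with $y\sim(u^{-1}v)^{\pm1}$. Apply Lemma \ref{cyclic} to the third term, with $tf(u)$ in the role of $t$. After conjugating the pair by a power of $tf(u)$, we get $y=f(u)^{-1}f(v)$. The second and fourth terms now give
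\begin{equation}\label{affine}
f(u)^{-1}f(v)\sim(u^{-1}v)^{\pm1}\qquad\text{and}\qquad f(uv^{-1}u)=f(u)f(v)^{-1}f(u).
\end{equation}

We normalize $f$ using automorphisms which fix all letters but $t$. For $g\in A$, composing $\lambda$ with $t\mapsto tg$, $t\mapsto t^{-1}$ or $t\mapsto g^{-1}tg$ replaces $f(w)$ by $gf(w)$, $f(w)^{-1}$ or $gf(w)g^{-1}$, respectively. Use the first to arrange that $f(1)=1$. Then \eqref{affine} gives signs $\epsilon(u)$ with $f(u)\sim u^{\epsilon(u)}$ for $u\in U$. If $(u,v)$ is a primitive pair in $U$, then passing to homology shows that $\epsilon(u)$, $\epsilon(v)$ and the sign in \eqref{affine} agree. Any two distinct letters form a primitive pair, and every element of $U$ forms one with some letter of $A$. So $\epsilon$ is constant, and by the second normalization we may take $\epsilon=1$.

For each primitive pair $(u,v)$ in $U$ we now have $f(u)\sim u$, $f(v)\sim v$ and $f(u)^{-1}f(v)\sim u^{-1}v$. Lemma \ref{cyclic}, applied to the factor $\gen v*\gen{u^{-1}}$, shows that $(f(u),f(v))$ is simultaneously conjugate to $(u,v)$. So Lemma \ref{conjugators} applies, with the inner automorphism supplied by the third normalization. If $r\geq4$, we conclude that $f$ fixes $U$ pointwise.

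If $r=3$, we conclude that $f$ fixes $1$, $a=a_1$ and $b=a_2$, and that $f(ab)$ is $ab$ or $ba$. The automorphism inverting $a$, $b$ and $t$ fixes every primitive class of $A$, by Nielsen's theorem, and it replaces each $f(w)$ by the same word read backwards. So we may assume $f(ab)=ab$. By \eqref{affine}, if $f$ fixes $u$ and $v$ and $u^{-1}v$ is primitive, then $f$ fixes $uv^{-1}u$. The pair $(a,ab)$ gives $ab^{-1}$, the pairs $(1,v)$ give inverses, and the pairs $(b^{\pm1},ab^{\pm1})$ give $a^{-1}b^{\pm1}$. Again $f$ fixes $U$ pointwise.

The class of any short word in $G$ lies in $P_A$ or equals $[tw]$ for some $w\in U\cup\{1\}$. All of these are now fixed by $\mu$, which completes the induction.
\end{proof}

We can now define $\Zc$. Consider the factors $\gen{w_1,\ldots,w_k}$, where $1\leq k\leq n-1$ and the $w_i$ are pairwise disjoint short words. The \emph{excess} of such a family is $\sum_i(|w_i|-1)$. For $\OF_n$, let $\Zc$ be the set of classes of all these factors. For $\AF_n$, let $\Zc$ be the set of those given by families of excess at most one. By repeatedly cutting a word in two or adding an unused letter, we can enlarge a family to one of any size up to $n-1$ without increasing its excess.

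A map from a set of vertices of $\K_n$ to $\K_n$ is \emph{edge-preserving} if it sends adjacent vertices to distinct adjacent vertices. Adjacent vertices have different ranks, so the following holds for any such map:
\begin{equation}\label{color}
\parbox{0.85\textwidth}{If a vertex is adjacent to vertices of all the other ranks, and the ranks of those vertices are preserved, then so is its own.}
\end{equation}

\begin{lemma}\label{seed}
An edge-preserving map $\Zc\to\K_n$ which fixes the points of $\Zc$ and preserves ranks on $\Delta$ is the inclusion.
\end{lemma}

\begin{proof}
Applying \eqref{color} along galleries shows that ranks are preserved on the standard apartment, that is, in excess zero. Consider a family $w_1,\ldots,w_k$ of positive excess, say with $w_1=w'w''$. Subfamilies of $w_2,\ldots,w_k$ give neighbors of every rank below $k$. Enlargements of $w',w'',w_2,\ldots,w_k$ give neighbors of every rank from $k+1$ to $n-1$. All of these have smaller excess, so by induction all ranks are preserved. The image of $\gen{w_1,\ldots,w_k}$ has rank $k$ and contains the same points of $\Zc$. In $\AF_n$ it is therefore $\gen{w_1,\ldots,w_k}$. In $\OF_n$ the same follows from Lemma \ref{kurosh}(b), because the words $w_1w_i$ with $i\geq2$ are short.
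\end{proof}

This gives the candidate automorphism.

\begin{prop}\label{candidate}
It is forced that $\lambda$ agrees on $\Zc$ with an element of $\Gamma_n$. This element is unique.
\end{prop}

\begin{proof}
By Proposition \ref{classes}, after composing with an automorphism we may assume that $\mu$ fixes the classes of all primitive elements of length at most $2n$. For $\OF_n$, existence now follows from Lemmas \ref{rank} and \ref{seed}.

For $\AF_n$ we also use Proposition \ref{detect}(a) and (b), finitely many times. For a short word $u$, let $f(u)$ be the generator of $\lambda\gen u$ which is conjugate to $u$. Let $(u,v)$ be a primitive pair of short words. Then $f(u),f(v)$ is a basis of $\lambda\gen{u,v}$. This line contains conjugates of $u$, $v$ and $uv$, so it is conjugate to $\gen{u,v}$. An automorphism of $\gen{u,v}$ which is trivial on homology is inner, so $(f(u),f(v))$ is simultaneously conjugate to $(u,v)$. By Lemma \ref{conjugators}(a), after an inner automorphism $\lambda$ fixes all points of $\Zc$. Lemmas \ref{rank} and \ref{seed} again apply.

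For uniqueness, suppose $\phi\in\Aut(F)$ fixes $\Zc$ pointwise. In $\AF_n$, it preserves every $\gen{a_i}$ and every $\gen{a_ia_j}$ with $i\neq j$, so it is the identity. In $\OF_n$, it fixes every $[a_i]$ and $[a_ia_j]$, so it acts on homology by $\pm1$. If the sign is positive, Lemma \ref{cyclic} shows that $(\phi(a_i),\phi(a_j))$ is simultaneously conjugate to $(a_i,a_j)$. Then $\phi$ is inner by Lemma \ref{conjugators}(a). If the sign is negative, let $\iota$ invert every letter. It also fixes every $[a_i]$ and $[a_ia_j]$, so the same argument shows that $\phi\iota$ is inner. But then $\phi[a_1a_2a_3]=[a_3a_2a_1]\neq[a_1a_2a_3]$, a contradiction.
\end{proof}

Call a finite set of vertices $V\supseteq\Zc$ \emph{determined} if the inclusion is the only edge-preserving map $V\to\K_n$ which fixes $\Zc$ pointwise. A finite union of determined sets is determined.

\begin{prop}\label{propagate}
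Every finite set of vertices of $\K_n$ is contained in a determined set.
\end{prop}

\begin{proof}
We first build a determined set containing the points of $\rho(\Zc)$. Starting from $\Zc$, each step adds one point and two lines through it. In each step, $\psi$ denotes an edge-preserving map on the enlarged set which fixes all earlier vertices.

For $\OF_n$, go through the table in Proposition \ref{flips} row by row, with all choices of $u$ and $v$. In each row, $(p',q')$ is a primitive pair with $[p'q']=[pq]$, and the points $[p]$, $[q]$, $[pq^{-1}]$, $[p']$, $[q']$ are already present. Add $[pq]$ and the lines $L=[\gen{p,q}]$ and $L'=[\gen{p',q'}]$. These lines have different images in $H_1(F)$, and both lie in the factor $E$ of the last column. If $n\geq4$, then $E$ lies in vertices of $\Zc$ of every rank from $3$ to $n-1$. So for every $n\geq3$, \eqref{color} shows that $\psi(L)$ and $\psi(L')$ are lines, and then that $\psi[pq]$ is a point.

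Since $\psi(L)$ contains $[p]$, $[q]$ and $[pq^{-1}]$, it equals $L$ by Lemma \ref{kurosh}(b). Since $\psi(L')$ contains $[p']$ and $[q']$, it has the same image in homology as $L'$. The images of $L$ and $L'$ intersect in the subgroup generated by $\bar p+\bar q$. Thus $\psi[pq]$ is a point of $L$ with homology class $\pm(\bar p+\bar q)$, so it is $[pq]$. Finally, $\psi(L')=L'$ by Lemma \ref{kurosh}(b).

For $\AF_n$, each point of $\rho(\Zc)$ is generated by a short word of length at most three, by $ab^2$, or by $b^{\pm1}ab$. Let $c=a_3$, and let $xyz$ run over the short words of length three. We use, in order, the factorizations
\[(xy)\,z=x\,(yz),\qquad(ab)\,b=(abc)(c^{-1}b),\qquad(b^{\pm1}a)\,b=(b^{\pm1}ac)(c^{-1}b).\]
Each presents the new point as the intersection of two distinct lines, and each of these lines is generated by two earlier points. Both lines lie in a factor generated by three letters, so $\psi$ preserves the ranks of the new vertices as above. It therefore fixes the two lines, and hence their intersection.

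Let $V$ be the determined set obtained. Then $V_0=V\cup\rho(\Zc)$ is determined as well: if $\psi$ fixes $V$, we apply Lemma \ref{seed} to $\rho^{-1}\psi\rho$, recalling that $\rho$ fixes $\Delta$. Consequently $V_0\cup\rho(V')$ is determined whenever $V'$ is. So the union of all determined sets is carried into itself by $\rho$. It is invariant under signed permutations, since $\Zc$ is. It is therefore invariant under $\Aut(F)$. As it contains a vertex of each rank, it contains every vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal B$ be a finite subcomplex which forces the conclusion of Proposition \ref{candidate}. By Proposition \ref{propagate}, its vertices lie in a determined set $V$. Let $\X$ be the full subcomplex spanned by $V$.

Let $\lambda:\X\to\K_m$ be a locally injective simplicial map with $m\leq n$. Since $\X$ contains a simplex of dimension $n-2$, we have $m=n$. There is a unique $\phi\in\Gamma_n$ which agrees with $\lambda$ on $\Zc$. The map $\phi^{-1}\lambda$ is edge-preserving and fixes $\Zc$, so it fixes $V$. Hence $\phi$ induces $\lambda$.
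\end{proof}

The corollaries follow by enlarging $V$.

\begin{proof}[Proof of Corollary \ref{cohopf}]
Let $\lambda:\K_n\to\K_n$ be a locally injective simplicial map, and let $\phi$ be the unique element of $\Gamma_n$ inducing $\lambda|_\X$. Then $\phi^{-1}\lambda$ fixes $\Zc$. So it fixes every determined set, and by Proposition \ref{propagate} it fixes every vertex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{definable}]
Let $V'$ be a determined set containing $V$ and the given vertices $v_1,\ldots,v_k$. The proof of Theorem \ref{main} shows that $V'$ spans a rigid subcomplex. Since $\K_n$ is a flag complex, $(w_1,\ldots,w_k)$ lies in the orbit of $(v_1,\ldots,v_k)$ if and only if some injective edge-preserving map $V'\to\K_n$ sends each $v_i$ to $w_i$. This condition is an existential formula with one variable for each element of $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exhaustion}]
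The vertex set of $\K_n$ is countable. By Proposition \ref{propagate}, it is the union of an increasing sequence of determined sets containing $V$. The proof of Theorem \ref{main} applies to each of them, so the full subcomplexes they span are finite and rigid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} Y.~Antol\'in and A.~Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. 158 (2022).

\bibitem{AL1} J.~Aramayona and C.~J. Leininger, \emph{Finite rigid sets in curve complexes}, J. Topol. Anal. 5 (2013), 183--203.

\bibitem{AL2} J.~Aramayona and C.~J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. 282 (2016), 257--283.

\bibitem{AS} J.~Aramayona and J.~Souto, \emph{Automorphisms of the graph of free splittings}, Michigan Math. J. 60 (2011).

\bibitem{BL} E.~A. Bering IV and C.~J. Leininger, \emph{Finite rigid sets in sphere complexes}, arXiv:2204.02204.

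\bibitem{BB} M.~Bestvina and M.~R. Bridson, \emph{Rigidity of the free factor complex}, arXiv:2306.05941.

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014), 104--155.

\bibitem{BF2} M.~Bestvina and M.~Feighn, \emph{Subfactor projections}, J. Topol. 7 (2014), 771--804.

\bibitem{BV} M.~R. Bridson and K.~Vogtmann, \emph{The symmetries of Outer space}, Duke Math. J. 106 (2001), 391--409.

\bibitem{CMZ} M.~Cohen, W.~Metzler and A.~Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. 257 (1981), 435--445.

\bibitem{Fox} R.~H. Fox, \emph{Free differential calculus. I. Derivation in the free group ring}, Ann. of Math. 57 (1953), 547--560.

\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{The complex of free factors of a free group}, Quart. J. Math. Oxford 49 (1998), 459--468.

\bibitem{HKRSU} T.~Hill, M.~C. Kopreski, R.~Rechkin, G.~Shaji and B.~Udall, \emph{Automorphisms of the sphere complex of an infinite graph}, arXiv:2410.06531.

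\bibitem{HW} C.~Horbez and R.~D. Wade, \emph{Automorphisms of graphs of cyclic splittings of free groups}, Geom. Dedicata 178 (2015).

\bibitem{Iv} N.~V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Int. Math. Res. Not. (1997), 651--666.

\bibitem{J} A.~Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Neu} B.~H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem{Sha} K.~J. Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. 230 (2007), 217--232.

\bibitem{Sh1} E.~Shinkle, \emph{Finite rigid sets in arc complexes}, Algebr. Geom. Topol. 20 (2020); arXiv:1909.08762.

\bibitem{Sh2} E.~Shinkle, \emph{Finite rigid sets in flip graphs}, Trans. Amer. Math. Soc. 375 (2022).

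\bibitem{Tay} S.~J. Taylor, \emph{A note on subfactor projections}, Algebr. Geom. Topol. 14 (2014), 805--821.

\end{thebibliography}

\end{document}
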